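# A short proof of Davis's decomposition of $ko_*K(\mathbb Z/2,2)$

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $K=K(\mathbb Z/2,2)$ and $H=H\mathbb F_2$. Write $\alpha(j)$ for the number of ones in the binary expansion of $j$, and $\nu$ for the 2-adic valuation.

**What was known.** The main theorem of Davis [D, Theorem 1.3] is an isomorphism of $ko_*$-modules

$$\widetilde{ko}_*K\cong\bigoplus_{k\ge1,\ i\ge0}\Sigma^{2^{k+2}i}\mathcal A_k\ \oplus\bigoplus_{1\le k<\ell,\ i,j\ge0}\Sigma^{2^{k+2}i+2^{\ell+3}j}z^{\alpha(j)}\mathcal B_{k,\ell}\ \oplus\ (\text{a trivial module}).$$

The summands are defined in [D, §10] as the results of the differentials and extensions in the Adams spectral sequences of certain $A(1)$-submodules $\widehat A^o_k$ and $z_J\widehat B^o_{k,\ell}$ of $H^*K$. These are recalled in §7.

To my knowledge, his is the only proof. It rests on three earlier computations: the connective Morava K-theory of $K$ [DRW], all Adams differentials for $ku^*K$ [DW2], and the $A(1)$-module $H^*K$ [DW3]. Davis checks that each summand is closed under the differentials, dualizes them, and transfers them to $ko$.

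**What is new.** We split the spectrum itself, and compute no Adams differential or extension.

**Theorem A.** *There are finite $ko$-modules $\mathbb A_k$ and $\mathbb B^d_{k,\ell}$, given by formula (4.2), with $\mathbb B^{d+4}_{k,\ell}\simeq\Sigma^8\mathbb B^d_{k,\ell}$ and the following properties.*

1. *As a $ko$-module, $ko\wedge K$ is the wedge of suspensions of $H$ and*
$$\bigvee_{k\ge1,\ i\ge0}\Sigma^{2^{k+2}i}\mathbb A_k\ \vee\bigvee_{1\le k<\ell,\ i,j\ge0}\Sigma^{2^{k+2}i+2^{\ell+3}j}\mathbb B^{\alpha(j)}_{k,\ell}.$$
2. *The cohomology of each displayed summand projects isomorphically onto Davis's corresponding summand of $H^*K$. Thus $\pi_*\mathbb A_k=\mathcal A_k$ and $\pi_*\mathbb B^d_{k,\ell}=z^d\mathcal B_{k,\ell}$.*

Taking homotopy groups gives Davis's theorem. Part 1 uses none of the earlier computations. Part 2 is a dictionary, and uses [D] and [DW3] only to specify Davis's submodules. In §8 we also deduce his theorem on Spin manifolds.

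In separate theorems [D, §§3, 4, 6], Davis describes the charts of the individual summands. I neither use nor rederive those descriptions.

**The idea.** The fundamental class of $K$ has coefficients in $H=ku/(2,v)$, so its boundary has coefficients in the ideal $(2,v)$. The powers of this ideal form a filtered $E_2$-algebra, compatibly with complex conjugation. The class and its boundary therefore generate a filtered Koszul complex. This complex is graded by weight and breaks into blocks. A comparison of two polynomial rings shows that the blocks account for all the Margolis homology of $K$.

Verifying a splitting on Margolis homology is the method of Anderson–Brown–Peterson. The Koszul complex is a stable form of May's model of the path fibration, graded as in Snaith's splitting. The use of Hochschild cohomology in §3 was suggested by Baker and Lazarev's calculation for $KU/2$ [BL].

## 2. Conventions and standard facts

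We complete $ko$ and $ku$ at 2, which does not change $ko\wedge K$. For a module $M$ over $R=ko$ or $ku$, put $h_*M=\pi_*(H\otimes_RM)$, with dual $h^*M$. These are modules over $A(1)$ or $\Lambda[Q_0,Q_1]$ respectively. For $M=R\wedge X$ they are the mod 2 homology and cohomology of $X$.

An *EM module* is a sum of suspensions of $H$. A module is *reduced* if its cohomology has no free summand. A *Margolis equivalence* is a map inducing isomorphisms on $Q_0$- and $Q_1$-homology. We use two classical facts.

* **Adams–Margolis** [AM, Mar]. A bounded-below module of finite type over $A(1)$ or $\Lambda[Q_0,Q_1]$ is the sum of a free module and a reduced one. A Margolis equivalence between such reduced modules is an isomorphism.
* **Mahowald** [Mah]. The unit of an $E_2$-ring in which $2=0$ factors through $H$.

Consequently, a module $M$ over a commutative $ko$-algebra with $2=0$ is EM. Indeed, $M$ is a retract of $M\otimes_{ko}(ko\wedge H)$, and $ko\wedge H$ is EM because the Steenrod algebra is free over $A(1)$.

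A *Real module* is a $ku$-module with a homotopy coherent $C_2$-action covering complex conjugation. Its groups $\pi_*$ and $h_*$ are those of the underlying module. Tensor products and Homs of Real modules are over $ku$. Let $\sigma$ be the sign representation and $\rho=1+\sigma$. The following facts are standard [G].

* The Bott class $v$ lifts to an equivariant class $\bar v$ of degree $\rho$, and $\Sigma^{4\rho}ku\simeq\Sigma^8ku$.
* The equivariant homotopy of $ku$ vanishes in degrees $n\rho-1$ for $n\ge1$.
* The genuine spectrum $k\mathbb R$ has fixed points $ko$. Its geometric fixed points, and hence $ku^{tC_2}$, have $2=0$.

The module $H$ admits only one action. So $\Sigma^\sigma H\simeq\Sigma H$, and $H=ku/(2,\bar v)$ has dual $\Sigma^{-4}H$. Over $ko$, the module $H$ is finite, with cells in dimensions 0 through 6, and has dual $\Sigma^{-6}H$.

Call a Real module $W$ *formal* if it is bounded below, of finite type, and every class in $h_*W$ lifts to $\pi_*(H\otimes W)^{hC_2}$. The last condition says that $H\otimes W$ is equivariantly a sum of suspensions of $H$. For example, $ku\wedge K$ is formal, with trivial action on $K$.

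**Lemma 1.**

(a) *A formal Real module, or a bounded-below $ko$-module of finite type, is the sum of a reduced module and an EM module. A Margolis equivalence between such objects induces an equivalence of reduced parts.*

(b) *A Margolis equivalence of formal Real modules induces one on homotopy fixed points.*

(c) *The map $ko\wedge K\to(ku\wedge K)^{hC_2}$ is a Margolis equivalence.*

(d) *If $W$ is an $n$-connective Real module with finite total homotopy, then $W^{hC_2}$ is the sum of an EM module and a finite, reduced, $(n-5)$-connective $ko$-module $\mathsf rW$.*

*Proof.* (a) Every cohomology class is represented by a map to a suspension of $H$. By self-duality of $H$, every homology class gives a map from a suspension of $H$. In the Real case, formality makes these maps equivariant. So the inclusion and retraction of a maximal free summand of cohomology can be realized, and that summand splits off. Now apply Adams–Margolis.

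(b) This follows from (a), since the homotopy fixed points of a sum of suspensions of $H$ form an $H$-module.

(c) By the Tate square, the cofiber is a module over the geometric fixed points of $k\mathbb R$, so it is EM. The map is injective on $h_*$, because $ko\wedge K\to ku\wedge K$ is. The long exact sequences in Margolis homology give the claim.

(d) The homotopy orbits are $n$-connective, so $\tau_{<n}W^{hC_2}\simeq\tau_{<n}W^{tC_2}$ is EM. Its summands $\Sigma^jH$ with $j<n-5$ have cells of dimension at most $n$. They therefore map trivially to $\Sigma\tau_{\ge n}W^{hC_2}$ and split off. What remains has finite total homotopy, and (a) applies. ∎

## 3. The powers of $(2,v)$

A *filtered* object is a sequence $\cdots\to Y^1\to Y^0$. Write $\mathrm{gr}^bY=Y^b/Y^{b+1}$, with connecting map $\partial:\mathrm{gr}^bY\to\Sigma\,\mathrm{gr}^{b+1}Y$.

An *$E_\sigma$-algebra* is an $E_1$-$ku$-algebra that is homotopy fixed under the action which conjugates $ku$ and reflects the line $\sigma$. An *$E_\rho$-algebra* is defined in the same way from $E_2$-algebras and the plane $\rho$. By Dunn additivity [L, §5.1.2], it is an associative algebra in $E_\sigma$-algebras.

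**Proposition 2.** *There is a filtered $E_\rho$-algebra $I$ with $I^0=ku$ and $\pi_*I^b=(2,v)^b\subset\mathbb Z_2[v]$.*

*Proof.* We first make $C=ku/2$ an $E_\sigma$-algebra. The unit $-1$ gives an equivariant map
$$\mathbb{CP}^1=S^\rho\to\Omega^\infty\Sigma^\rho gl_1ku.$$
It extends over $\mathbb{CP}^\infty$, because the obstruction on the cell of dimension $n\rho$, for $n\ge2$, lies in the equivariant homotopy of $ku$ in degree $(n-1)\rho-1$. Applying $\Omega^\sigma$ gives an $E_\sigma$-map whose underlying map $S^1\to BGL_1ku$ represents $-1$. Its Thom spectrum is $C$.

Filter $ku$ by $\tau_{\ge2b}ku=\Sigma^{2b}ku$, and filter $C$ by base change. Let $Z^\bullet$ be the center of this $E_1$-algebra in modules over the filtered ring $ku$.

The center is the final associative algebra in $E_1$-algebras acting on the given one, and its underlying object is Hochschild cohomology [L, §5.3.1]. The group $C_2$ acts on the category of such actions, and a final object is canonically homotopy fixed. So $Z^\bullet$ is a filtered $E_\rho$-algebra. The Hochschild cochain complex shows that $Z^b=\Sigma^{2b}Z$, with transition maps $v$, where $Z$ is the center of $C$ over $ku$.

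Now $Z$ is $v$-complete, and $Z/v$ is the derived Hochschild cohomology of $\mathbb F_2$ over $\mathbb Z_2$. Hence
$$\pi_*(Z/v)=\mathrm{Ext}_{\Lambda[\epsilon]}(\mathbb F_2,\mathbb F_2)=\mathbb F_2[s],\qquad |\epsilon|=1,\quad |s|=-2.$$
So $\pi_*Z$ is even and $v$-torsion-free, and $2=vs'$ for some $s'\in\pi_{-2}Z$.

Suppose $s'\equiv0$ modulo $v$. Then $2=0$ in the $E_2$-algebra $Z/v^2=Z\otimes\tau_{\le2}ku$. By Mahowald's theorem, the unit $ku\to Z/v^2$ factors through $ku\wedge H$, so it kills $v$. This is false.

Thus $s'$ reduces to $s$. It follows that $\pi_0Z=\mathbb Z_2$ and $v^b\pi_{-2b}Z=2^b\mathbb Z_2$. Take $I^b=\tau_{\ge0}Z^b$. This is a filtered $E_\rho$-algebra because $\tau_{\ge0}$ is lax symmetric monoidal. ∎

The algebra $\mathrm{gr}\,I$ has $\mathrm{gr}^0I=H$ and homotopy $\mathbb F_2[v_0,v_1]$, where $v_0,v_1$ are the classes of $2,v$. Therefore
$$h_*\mathrm{gr}\,I=\mathbb F_2[v_0,v_1]\otimes\Lambda[\tau_0,\tau_1].$$
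Here $\tau_0,\tau_1$ are the cells of $H$ attached along $2,v$, and $Q_i$ is differentiation by $\tau_i$. The derivation $\partial$ satisfies $\partial\tau_i=v_i$ and $\partial v_i=0$.

For $i=0,1$, let $\lambda_i:h_*\mathrm{gr}\,I\to\mathbb F_2$ be the ring map sending $v_i$ to 1 and the other three generators to 0. Checking on generators gives
$$\lambda_iQ_i=\lambda_i\partial.\tag{3.1}$$

**Lemma 3.** *Each $I^b$ is formal, and $H\otimes I^{b+1}\to H\otimes I^b$ is equivariantly null. The $Q_i$-homology of $h^*I^b$ is one-dimensional, generated by the restriction of $\lambda_i$.*

*Proof.* The complex $(h_*\mathrm{gr}\,I,\partial)$ is a Koszul complex with homology $\mathbb F_2$. By induction on $b$, the map $h_*I^b\to h_*\mathrm{gr}^bI$ is injective with image $\ker\partial$.

This kernel is free over $\mathbb F_2[v_0,v_1]$ on $1$ and $r=v_1\tau_0+v_0\tau_1$. Since $Q_0r=v_1$ and $Q_1r=v_0$, the $Q_i$-homology of $h_*I^b$ is spanned by $v_i^b$.

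The four generators lift to equivariant classes, so $\mathrm{gr}^bI$ is formal. The map $H\otimes\mathrm{gr}^bI\to\Sigma H\otimes I^{b+1}$ is onto on homotopy. So $I^{b+1}$ is formal and this map has an equivariant section. The next map in the cofiber sequence is therefore null. ∎

## 4. The summands

Let $F=\bigoplus_bF_b$ be the free $E_\rho$-algebra on $V=\Sigma^{-\rho-1}ku$, graded by giving $V$ weight 1. By Cohen's calculation [C],
$$h_*F=\mathbb F_2[x_0,x_1,\dots],\qquad x_{j+1}=\xi x_j,$$
where $\xi$ is the top homology operation of an $E_2$-algebra. The class $x_j$ has weight $2^j$ and degree $-2^{j+1}-1$.

Each $F_b$ is finite and formal. Indeed, the $E_\rho$ extended square of $\Sigma^nH$ over $H$ is $\Sigma^{2n}H\wedge\mathbb{RP}^1_+$. Here $\mathbb{RP}^1=S^\sigma$, so this splits equivariantly as $\Sigma^{2n}H\vee\Sigma^{2n+1}H$. Hence $\xi$ takes equivariant classes to equivariant classes, as do products.

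Filter $F$ by $\tilde F^b=\bigoplus_{b'\ge b}F_{b'}$, and form the filtered $E_\sigma$-algebra
$$P=\tilde F\otimes_Fku.$$
The subscript $F$ is placed in filtration 0. Let $P_N$ be the weight $N$ part of $P$. Since $P^0=ku$, we have $P_N^0=0$ for $N>0$.

On $\mathrm{gr}\,\tilde F$ the algebra $F$ acts through its augmentation. So $\mathrm{gr}\,P=\mathrm{gr}\,\tilde F\otimes T$, where $T=ku\otimes_Fku$. The bar construction of a free $E_2$-algebra is the free $E_1$-algebra on the suspension ([AF]; [L, §5.2.3]). Thus $T$ is the free $E_\sigma$-algebra on $\Sigma V=\Sigma^{-\rho}ku$.

Its weight $a$ part is $T_a=\Sigma^{-a\rho}ku$, because $\rho\otimes U\cong a\rho$ for every $a$-dimensional representation $U$. Hence
$$\mathrm{gr}^bP_N=\Sigma^{-(N-b)\rho}F_b\quad(0\le b\le N),\qquad h_*\mathrm{gr}\,P=\mathbb F_2[t,x_0,x_1,\dots],\tag{4.1}$$
where $t$ has weight 1, filtration 0 and degree $-2$.

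**Lemma 4.** *Let $N>0$ and $k=\nu(N)$. The filtered Real module $P_N$ is a direct sum of blocks $P_{N,c}$, where $0\le c<N$ and $2^{k+1}\mid c$. The space $h_*\mathrm{gr}\,P_{N,c}$ is spanned by the weight $N$ monomials whose $t$-exponent lies in $[c,c+2^{k+1})$. Moreover,*
$$P_{N,c}\simeq\Sigma^{-c\rho}P_{N-c,0}.$$

*Proof.* A sequence of modules is the direct sum of the segments between its zero terms. So for the splitting it suffices to show that $P_N^{N-c+1}=0$.

Use the Künneth spectral sequence and the Koszul complex
$$\mathbb F_2[x_0,x_1,\dots]\otimes\Lambda[s_0,s_1,\dots],\qquad ds_j=x_j.$$
The relevant Tor is the weight $N$ homology of the subcomplex in which the $s$-monomial has weight less than $c$. Since $s_0\cdots s_k$ has weight less than $2^{k+1}$, this condition involves only the $s_j$ with $j>k$.

The subcomplex is thus a tensor product of two complexes. The first is the full Koszul complex on $x_0,\dots,x_k$, with homology $\mathbb F_2$ in weight 0. The second lies in weights divisible by $2^{k+1}$. So there is no homology in weight $N$, and $P_N^{N-c+1}=0$.

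For the last assertion, use the coaction $P\to P\otimes T$ of the bar construction. Its component $P_N\to P_{N-c}\otimes T_c$ sends $xt^a$ to $\binom ac xt^{a-c}\otimes t^c$, because $t$ is primitive. By Lucas's theorem, $\binom ac$ is odd for $c\le a<c+2^{k+1}$. ∎

For a block $Y$, let $W(Y)$ be the Real module of filtered maps $Y\to I$. Define
$$\mathbb A_k=\mathsf r\,W(P_{2^k,0}),\qquad \mathbb B^d_{k,\ell}=\mathsf r\,\Sigma^{d\rho}W(P_{2^k+2^\ell,0}).\tag{4.2}$$
The next lemma shows that $\mathsf r$ applies. Periodicity in $d$ follows from $\Sigma^{4\rho}ku\simeq\Sigma^8ku$.

For $x\in h_*\mathrm{gr}^bY$ and $\lambda\in h^*\mathrm{gr}^bI$, let $[x,\lambda]\in h^*W(Y)$ be the pullback of $x\otimes\lambda$ along $W(Y)\to\mathrm{Hom}(\mathrm{gr}^bY,\mathrm{gr}^bI)$.

**Lemma 5.** *Let $Y=P_{N,c}$. Then $W(Y)$ is formal and $2N$-connective, and has finite total homotopy. For $i=0,1$, the map $x\mapsto[x,\lambda_i]$ is a quasi-isomorphism*
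$$(h_*\mathrm{gr}\,Y,\ Q_i+\partial)\longrightarrow(h^*W(Y),\ Q_i).$$

*Proof.* Since $Y^0=0$, the module of maps from $Y$ to the constant sequence $ku$ is zero. So $\Sigma W(Y)$ is a finite limit of modules $\mathrm{Hom}(Y^b,ku/I^{b'})$, and has finite total homotopy.

Also, $W(Y)$ has a finite filtration with layers $\mathrm{Hom}(\mathrm{gr}^bY,I^b)$. These are $2N$-connective by (4.1). The transition maps of $H\otimes I$ are null, so
$$H\otimes W(Y)\simeq\bigoplus_b\mathrm{Hom}(\mathrm{gr}^bY,H\otimes I^b).$$
Thus $W(Y)$ is formal. Counting dimensions shows that the induced filtration of $h^*W(Y)$ has quotients $h_*\mathrm{gr}^bY\otimes h^*I^b$.

Filtered maps commute with $\partial$, so $[x,\lambda\partial]=[\partial x,\lambda]$. By (3.1),
$$Q_i[x,\lambda_i]=[Q_ix,\lambda_i]+[x,\lambda_iQ_i]=[(Q_i+\partial)x,\lambda_i].$$
So we have a filtered chain map. On the quotients it is $x\mapsto x\otimes\lambda_i$, which is a quasi-isomorphism by Lemma 3 and the Künneth formula. ∎

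## 5. The cohomology of $K$

By Serre's theorem, $H^*K=\mathbb F_2[y,w_0,w_1,\dots]$. Here $y$ is the fundamental class, $w_0=Sq^1y$, and $w_{j+1}=Sq^{2^{j+1}}w_j$, so $|w_j|=2^{j+1}+1$. The Adem relations give
$$Q_0y=w_0,\quad Q_0w_0=0,\quad Q_0w_{j+1}=w_j^2,$$
$$Q_1y=w_1,\quad Q_1w_0=w_0^2,\quad Q_1w_1=0,\quad Q_1w_{j+2}=w_j^4.$$
The $Q_0$-homology has basis $y^a$ and $y^a(w_1+yw_0)$, for $a$ even.

For $Q_1$, the algebra $H^*K$ is built by successively adjoining variables to $\mathbb F_2[w_0]$, whose homology is $\mathbb F_2$. So setting $w_0=0$ is a quasi-isomorphism. In the quotient put
$$q=w_2,\qquad u=w_3+yw_1^3,\qquad z_j=w_j^2.$$
The quotient is the Koszul complex of the regular sequence $w_1,w_2^4,w_3^4,\dots$ over $\mathbb F_2[y^2,w_1,q,u,z_4,z_5,\dots]$. Its homology is
$$\mathbb F_2[y^2]\otimes\mathbb F_2[q,u]/(q^4,u^4)\otimes\Lambda[z_4,z_5,\dots],$$
in which $z_2=q^2$ and $z_3=u^2$.

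For $m=\sum_{j\in J}2^j$, write $z(m)=\prod_{j\in J}z_j$. The $Q_1$-homology then has the basis
$$y^aq^\delta u^\epsilon z(m),\qquad 2\mid a,\quad 4\mid m,\quad \delta,\epsilon\in\{0,1\}.\tag{5.1}$$

A monomial (5.1) other than 1 has *type* $(N,c)$ if $N=a+2\delta+4\epsilon+m$ and $c$ is the largest multiple of $2^{\nu(N)+1}$ not exceeding $a$. Its *length* is its order in the filtration by powers of the augmentation ideal. Changing the algebra generators by decomposables changes each monomial only by longer terms.

**Lemma 6.** *Each $z_j$ is the reduction of an equivariant map $K\to\Sigma^{(2^{j+1}+1)\rho}ku$.*

*Proof.* We use the idea behind Hill and Hopkins's Real Wilson spaces. Let $X=\Omega^\infty\Sigma^{3\rho}ku$, formed before completion. Its underlying space is $BU\langle6\rangle$.

By [AHS], the integral homology of $BU\langle6\rangle$ is torsion-free and is generated as a ring by the image of the homology of $(\mathbb{CP}^\infty)^3$ under the product of the three orientation classes. This map is equivariant, and $ku\wedge\mathbb{CP}^\infty_+\simeq\bigvee_n\Sigma^{n\rho}ku$.

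So a basis of $H_*X$ lifts to equivariant $ku$-homology classes in degrees $n\rho$. Hence $ku\wedge X_+$ is a wedge of modules $\Sigma^{n\rho}ku$, and every class in $H^{2n}X$ lifts to a map $X\to\Sigma^{n\rho}ku$.

Projection to the top cell of $H=ku/(2,\bar v)$ gives an equivariant map
$$K\xrightarrow{\,y\,}\Sigma^{2\sigma}H\to\Sigma^{2\sigma+\rho+2}ku=\Sigma^{3\rho}ku$$
with reduction $Q_0Q_1y=z_0$. So the image of $H^*X\to H^*K$ contains $z_0$. It therefore contains every $z_j=Sq^{2^{j+1}}z_{j-1}$. ∎

## 6. Proof of Theorem A(1)

**The maps.** Let $D^b$ be the function spectrum from $K_+$ to $I^b$. Then $D$ is a filtered $E_\rho$-algebra. Since $\Sigma^2H\simeq\Sigma^\rho H$, the class $y$ is a map $\Sigma V\to D^0/D^1$. Equivalently, it is a map $V\to D^1$ together with a nullhomotopy in $D^0$.

The filtered algebras $\tilde F$ and $F$ are free on $V$ in filtrations 1 and 0. We therefore get an $E_\rho$-map $\tilde F\to D$ whose restriction to $F$ factors through the augmentation. It induces a filtered $E_\sigma$-map $f:P\to D$. Restricting to blocks and taking adjoints gives Real maps
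$$g_{N,c}:ku\wedge K\to W(P_{N,c}).$$

**Their effect on cohomology.** Consider the ring map
$$\phi=h_*\mathrm{gr}f:\ \mathbb F_2[t,x_0,x_1,\dots]\to H^*K\otimes h_*\mathrm{gr}\,I.$$
By construction, $\phi(t)$ is the Hurewicz image of $y$, and $\phi(x_0)$ is its boundary:
$$\phi(t)=y+w_0\tau_0+w_1\tau_1+w_0^2\tau_0\tau_1,\qquad \phi(x_0)=w_0v_0+w_1v_1+w_0^2r.$$
Also $\phi(x_{j+1})=\xi\phi(x_j)$.

On $H^*K$ the operation $\xi$ is the cup-1 square, so $\xi w_j=w_{j+1}$. Browder brackets $\{-,-\}$ with classes of $H^*K$ vanish. For $a_i\in H^*K$ and $l_i\in h_*\mathrm{gr}\,I$, Cohen's sum and Cartan formulas [C] give
$$\xi\Big(\sum_ia_il_i\Big)=\sum_i\xi(a_i)\,l_i^2+\sum_ia_i^2\,\xi(l_i)+\sum_{i<j}a_ia_j\{l_i,l_j\}.$$
Let $S=\mathbb F_2[w_0,w_1,\dots]$. By induction, $\phi(x_j)$ has coefficients in $S$, and
$$\phi(x_j)\equiv w_jv_0^{2^j}+w_{j+1}v_1^{2^j}$$
modulo decomposables of $S$.

Put $\Phi_i=(1\otimes\lambda_i)\phi$. It is a ring map with
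$$\Phi_i(t)=y,\qquad\Phi_i(x_j)\equiv w_{j+i}\quad\text{modulo decomposables of }S.$$
Thus **$\Phi_0$ is an isomorphism onto $H^*K$, and $\Phi_1$ induces an isomorphism onto $H^*K/(w_0)$.**

On each block, $\Phi_i(x)=g_{N,c}^*[x,\lambda_i]$. By Lemma 5, $\Phi_i$ is a chain map, and the maps $g_{N,c}$ together identify the Margolis homology of $\tilde H^*K$ with the direct sum of that of the blocks.

We can say which classes belong to which block. For degree reasons, $\Phi_0$ sends $x_0,x_1$ to $w_0,w_1$, and $\Phi_1$ sends $x_0,x_1,x_2$ to $w_1,w_2,w_3$ modulo $w_0$.

* The $Q_0$-homology is represented by $t^a$ and $t^a(x_1+tx_0)$, with $a$ even. Apart from 1, these lie in the blocks with $N$ even and $N-c=2^{\nu(N)}$.
* The cycle $t^ax_1^\delta(x_2+tx_0^3)^\epsilon\prod_{j\in J}x_{j-1}^2$ maps under $\Phi_1$ to the monomial (5.1) plus longer terms. It lies in the block given by the type of that monomial.

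In particular, blocks with $N$ odd have no Margolis homology, and we discard them.

**Periodicity in $j$.** Let $(N,c)$ index a block with $k=\nu(N)\ge1$. There are two cases.

If $N-c=2^k$, put $G_{N,c}=g_{N,c}$. By Lemma 4 its target is
$$W_{N,c}=\Sigma^{c\rho}W(P_{2^k,0}).$$

Otherwise $N-c=2^k+2^\ell+m$ for unique $\ell>k$ and $m\ge0$ with $2^{\ell+1}\mid m$. Use Lemma 6 and the diagonal of $K$ to form $G_{N,c}=z(m)\cdot g_{N-m,c}$. Its target is
$$W_{N,c}=\Sigma^{(c+2m+\alpha(m))\rho}W(P_{2^k+2^\ell,0}),$$
which has no $Q_0$-homology.

In this case the monomials of type $(N,c)$ are exactly $z(m)$ times those of type $(N-m,c)$. Indeed, if $y^aq^\delta u^\epsilon z(m')$ has type $(N,c)$, then
$$m'-m=2^\ell+2^k-(a-c)-2\delta-4\epsilon.$$
This lies in $[-2,2^{\ell+1})$ and is divisible by 4. So it is nonnegative, and $z(m')=z(m)z(m'-m)$. The same bound with $m=0$ gives the converse.

In both cases, then, $G_{N,c}^*$ sends a basis of $Q_1$-homology to the monomials of type $(N,c)$ plus longer terms. Hence
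$$G:ku\wedge K\to\prod_{N,c}W_{N,c}$$
is a Margolis equivalence. The connectivities of the factors tend to infinity, so the product is also the sum, and it is formal.

**Descent to $ko$.** By Lemma 1(c), (b) and (d), the maps
$$ko\wedge K\to(ku\wedge K)^{hC_2}\to\prod W_{N,c}^{hC_2}\to\prod\mathsf rW_{N,c}=\bigvee\mathsf rW_{N,c}$$
are Margolis equivalences. The last module is reduced, bounded below and of finite type. By Lemma 1(a) it is the reduced part of $ko\wedge K$.

Write $c=2^{k+1}i$ and $m=2^{\ell+1}j$. Both are divisible by 4, and $\Sigma^{4\rho}ku\simeq\Sigma^8ku$. So in the two cases $\mathsf rW_{N,c}$ is
$$\Sigma^{2^{k+2}i}\mathbb A_k\qquad\text{or}\qquad\Sigma^{2^{k+2}i+2^{\ell+3}j}\mathbb B^{\alpha(j)}_{k,\ell}.$$
Each index in Theorem A occurs exactly once. ∎

## 7. Proof of Theorem A(2)

We recall Davis's submodules. In [DW3, Theorems 2.2 and 3.9], $\tilde H^*K$ is written as a free $A(1)$-module plus one reduced module for each pair $(a,b)\ne(0,0)$ of even nonnegative integers. The table lists them under their names in [D, §9], where $y_1=y^2$. The generators used there differ from ours by decomposables.

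| Module | $b$ | Basis of $Q_1$-homology, up to longer terms |
|---|---|---|
| $\langle y_1^{a/2}\rangle$ | $0$ | $y^a$ |
| $y_1^{a/2}\mathsf N$ | $2$ | $y^aq$ |
| $y_1^{a/2}q^\delta z(m)M_{j+2}$ | $2\delta+2^j+m$ | $y^aq^\delta z(m)\cdot\{z_j,\ uz_2\cdots z_{j-1}\}$ |

In the last row $j\ge2$ and $2^{j+1}$ divides $m$. The first two rows carry the $Q_0$-homology.

By [D, Definitions 9.1 and 9.2, and §10], the modules $y_1^{c/2}\widehat A^o_k$ and $y_1^{c/2}z(m)\widehat B^o_{k,\ell}$ are the sums of the pieces with
$$a+b=N,\qquad c\le a<c+2^{k+1},$$
where $N=c+2^k$ and $N=c+2^k+2^\ell+m$ respectively. Call this sum $\widehat C_{N,c}$. Its $Q_1$-homology has a basis consisting of the monomials of type $(N,c)$ plus longer terms.

The map $h^*W_{N,c}\to\tilde H^*K$ factors through the cohomology of the $ko$-module $W_{N,c}^{hC_2}$. So its image in Margolis homology is contained in that of $h^*\mathsf rW_{N,c}$. Both families of images give direct sum decompositions, so they are equal.

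Two bases that agree with (5.1) up to longer terms differ by a unitriangular matrix, and every principal submatrix of such a matrix is invertible. Therefore
$$h^*\mathsf rW_{N,c}\to\tilde H^*K\to\widehat C_{N,c}$$
is an isomorphism on $Q_1$-homology. It is one on $Q_0$-homology too: both ends carry the unique classes of degrees $2N$ and $2N+1$ if $N-c=2^k$, and none otherwise. Both ends are reduced, so the composite is an isomorphism.

Thus the Adams spectral sequence of $\mathsf rW_{N,c}$ is a direct summand of that of $ko\wedge K$, with $E_2$-term $\mathrm{Ext}_{A(1)}(\widehat C_{N,c},\mathbb F_2)$. Its abutment $\pi_*\mathsf rW_{N,c}$ is Davis's summand.

This does not depend on the choice of splitting. For any decomposition of the spectral sequence and its filtered abutment along the modules $\widehat C_{N,c}$, the projection from our summand is an isomorphism on $E_2$, and hence on abutments. ∎

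## 8. Spin manifolds

**Corollary** ([D, Theorem 1.1]). *For $n>2$, there is a closed Spin $n$-manifold with dual Stiefel–Whitney class $\overline w_{n-2}\ne0$ if and only if $n$ is a power of 2 and $n\ge8$.*

*Proof.* We start, as Davis does, from [DW1, Theorems 1.2 and 1.3]. Such a manifold exists exactly when $\chi(Sq^{n-2})y$ is nonzero on the Hurewicz image of $ko_nK$. This forces $n=2^e$ or $n=2^e+1$ with $e\ge3$. In these cases the class is $y^{2^{e-1}}$ or our generator $w_{e-1}$ respectively.

Let $n=2N=2^e$ and $W=W(P_{N,0})$. The class $\theta=[t^N,\lambda_0]$ pulls back to $y^N$, and it is nonzero on the bottom layer $\Sigma^{N\rho}ku=\Sigma^nku$ of $W$. So it is nonzero on $\pi_nW^{hC_2}$. Since $Q_0\theta=0$, it vanishes on every homotopy class that factors through an EM module. It is therefore nonzero on $\pi_n$ of the summand $\mathbb A_{e-1}$ of $ko\wedge K$.

Let $n=2^e+1$. The map $\tilde F\to D$ gives a map
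$$ku\wedge K\to L=\bigoplus_{b\ge1}L_b,\qquad L_b=\mathrm{Hom}(F_b,I^b).$$
Restricting $\Phi_0$ and $\Phi_1$ to $h_*F$ shows that $h^*L\to S^{>0}$ is a Margolis equivalence.

We claim that the reduced part $\bar L$ has $v$-torsion-free homotopy. This is clear for $L_1$, whose underlying module is $\Sigma^3I^1$. As in §5, the $Q_0$-homology of $h_*F$ has basis $1,x_0$, and its $Q_1$-homology has basis
$$x_0^ix_1^\delta\prod_{j\in J}x_{j-1}^2,\qquad i\le3,\quad\delta\le1,\quad J\subset\{2,3,\dots\}.$$
So for $b\ge2$ the module $h^*\bar L_b$ is $Q_0$-acyclic, with two-dimensional $Q_1$-homology. By the classification of $\Lambda[Q_0,Q_1]$-modules [A, III.16], it is a suspension of some $\tilde H^*\mathbb{RP}^{2m}$. Its Ext lies in stems of one parity and has no $v$-torsion. This proves the claim.

By §6 and Lemma 5, $\widetilde{ku}_*K$ is $v$-power torsion, so it maps to zero in $\pi_*\bar L$. Now $S^{>0}$ is the sum of $h^*\bar L$ and a free module, and $Q_0Q_1w_{e-1}=0$. Hence
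$$w_{e-1}\in h^*\bar L+\mathrm{im}\,Q_0+\mathrm{im}\,Q_1.$$
All three subspaces vanish on the Hurewicz image of $ku_*K$, and therefore on that of $ko_*K$. ∎
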